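\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfL}{\mathsf L}
\newcommand{\Lone}{\mathrm L^1}
\newcommand{\Ltwo}{\mathrm L^2}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{\textbf{$\bullet$ #1}}}

\begin{document}

\title[Hypocoercivity without uniform moment bounds]
{Sub-exponential hypocoercivity without\\ uniform moment bounds}
\author{Claude}
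\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the decay estimate of Bouin, Dolbeault, Lafleche and
Schmeiser for linear kinetic equations on the whole space with sub-exponential
local equilibria. It covers Fokker-Planck and scattering operators in the full
range of parameters. No weighted norm has to be bounded uniformly in time: once
the initial datum is truncated in velocity, an elementary bound which grows
linearly in time is enough, and nothing is lost in the rate. The argument ends
with the integration of a linear differential inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

The subject of this note is the large time decay of the solution of
\begin{equation}\label{eq:main}
\partial_tf+v\cdot\nabla_xf=\sfL f\,,\qquad f(0,\cdot,\cdot)=\fin\,,
\end{equation}
with $(x,v)\in\R^d\times\R^d$ and $d\ge1$, in the setting of Bouin, Dolbeault,
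Lafleche and Schmeiser~\cite{BDLS}. Collisions drive $f$ towards a multiple of
the \emph{sub-exponential local equilibrium}
\[
F=C_\alpha\,e^{-\phi}\,,\qquad\phi(v)=\jv^\alpha\,,\qquad
\jv=\sqrt{1+|v|^2}\,,\qquad0<\alpha<1\,,
\]
normalized by $\int F\dd v=1$. Integrals with no specified domain are taken
over $\R^d$ in each variable, and we abbreviate $f(v')$ and $F(v')$ to $f'$
and $F'$. The operator $\sfL$ is the \emph{Fokker-Planck} operator $\sfL_1$ or
the \emph{scattering} operator $\sfL_2$,
\[
\sfL_1f=\nabla_v\cdot\big(F\,\nabla_v(f/F)\big)\,,\qquad
\sfL_2f=\int\mathrm b(v,v')\,\big(f'F-fF'\big)\dd v'\,.
\]
The \emph{cross-section} $\mathrm b$, which may be non-symmetric, is subject to
\begin{gather}
\int\big(\mathrm b(v,v')-\mathrm b(v',v)\big)\,F'\dd v'=0\,,\tag{H1}\label{H1}\\
\underline{\mathrm b}\,\jv^{-\beta}\langle v'\rangle^{-\beta}\le\mathrm b(v,v')
\le\overline{\mathrm b}\,\min\big\{|v-v'|^{-\beta},|v-v'|^{-\gamma}\big\}\,,
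\tag{H2}\label{H2}
\end{gather}
where $\beta$, $\underline{\mathrm b}$, $\overline{\mathrm b}>0$,
$0\le\gamma\le\beta$ and $\gamma<d$. As $\jv^mF$ is bounded and integrable, the
bound $\mathrm b\le\overline{\mathrm b}\,|v-v'|^{-\gamma}$ implies
\begin{equation}\label{Km}
K_m:=\sup_{v\in\R^d}\int\mathrm b(v',v)\,\langle v'\rangle^m\,F'\dd v'<\infty
\qquad\forall\,m\ge0\,.
\end{equation}

Decay is measured with the norms
\[
\|f\|_k^2:=\iint f^2\,\jv^k\dd x\dd\mu\,,\qquad
\mathrm d\mu:=\frac{\mathrm dv}F\,,\qquad\|f\|:=\|f\|_0\,,
\]
and $\Lone$ stands for $\Lone(\mathrm dx\dd v)$. We write $a\lesssim b$ if
$a\le C\,b$. Here and below, $C$ depends only on $d$, $\alpha$, the constants
in~\eqref{H2} and the exponent $k$ or $m$ of the weight.

\begin{theorem}\label{th:main}
Let $\alpha\in(0,1)$ and $k>0$. Take $\sfL=\sfL_1$ with $\beta=2\,(1-\alpha)$,
or $\sfL=\sfL_2$ under~\eqref{H1} and~\eqref{H2}. For any nonzero
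$\fin\in\Lone_+\cap\Ltwo(\jv^k\dd x\dd\mu)$, the solution of~\eqref{eq:main}
obeys
\begin{equation}\label{TwoRates}
\|f(t)\|^2\lesssim t^{-d/2}\,\|\fin\|_{\Lone}^2+t^{-k/\beta}\,\|\fin\|_k^2
\qquad\forall\,t>0\,.
\end{equation}
Moreover, for all $t\ge0$ and with $\zeta=\min\{d/2,k/\beta\}$,
\begin{equation}\label{Decay}
\|f(t)\|^2\lesssim\frac{\|\fin\|^2}{(1+\kappa\,t)^\zeta}\,,\qquad
\kappa=\min\left\{\left(\frac{\|\fin\|}{\|\fin\|_{\Lone}}\right)^{4/d},
\left(\frac{\|\fin\|}{\|\fin\|_k}\right)^{2\beta/k}\right\}.
\end{equation}
\end{theorem}

Estimate~\eqref{Decay} is~\cite[Theorem~1]{BDLS}. Solutions are those given by
the semigroup of~\eqref{eq:main} on $\Ltwo(\mathrm dx\dd\mu)$. We compute with
\emph{regular solutions}, by which we mean that
$0\le\fin\in C_c^\infty(\R^{2d})$, and reach general data by density (see
Appendix~\ref{App:Cauchy}).

Both collision operators are handled through a single identity. Let $\sfG$ be
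the transpose of $\sfL$, defined by $\int w\,\sfL f\dd v=\int f\,\sfG w\dd v$.
Using~\eqref{H1} in the second case, we have
\[
\sfG_1w=\Delta_vw-\nabla\phi\cdot\nabla_vw\,,\qquad
\sfG_2w=\int\mathrm b(v',v)\,(w'-w)\,F'\dd v'\,.
\]
With $h=f/F$, we also have $2\,h\,\sfL f=\sfL(h^2F)-2\,\Gamma(h)\,F$, where
\[
\Gamma_1(h)=|\nabla_vh|^2\,,\qquad
\Gamma_2(h)=\frac12\int\mathrm b(v,v')\,(h'-h)^2\,F'\dd v'\,.
\]
This is the chain rule for $\sfL_1$, and the relation
$2\,h\,(h'-h)=(h')^2-h^2-(h'-h)^2$ for $\sfL_2$. The transport term vanishes
after integration in $x$, so that for $w=\jv^m$ with $m\ge0$,
\begin{equation}\label{Identity}
\dt\iint f^2\,w\dd x\dd\mu=\iint f^2\,\sfG w\dd x\dd\mu
-2\iint\Gamma(h)\,w\,F\dd x\dd v\,.
\end{equation}
Since $\sfG1=0$, mass is conserved and the $\Ltwo$ norm does not increase:
\begin{equation}\label{Contraction}
\|f(t)\|_{\Lone}=\|\fin\|_{\Lone}\,,\qquad\|f(t)\|\le\|\fin\|\,.
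\end{equation}
The \emph{microscopic coercivity} estimate of~\cite[Lemma~2]{BDLS} quantifies
the second property in terms of the spatial density $\rho=\int f\dd v$.

\begin{lemma}\label{lem:micro}
Regular solutions satisfy $\|f-\rho\,F\|_{-\beta}^2\lesssim-\dt\|f\|^2$.
\end{lemma}

\begin{proof}
Fix $(t,x)$ and let $\mathrm d\sigma=\jv^{-\beta}F\dd v$. For any $c\in\R$, the
Cauchy-Schwarz inequality gives
$(\rho-c)^2\le\int\jv^\beta F\dd v\,\int(h-c)^2\dd\sigma$, hence
$\int(h-\rho)^2\dd\sigma\lesssim\int(h-c)^2\dd\sigma$. In view
of~\eqref{Identity} with $w=1$, it suffices to find one number $c$ for which
\begin{equation}\label{wP}
\int(h-c)^2\dd\sigma\lesssim\int\Gamma(h)\,F\dd v\,.
\end{equation}
For $\sfL_2$, the mean of $h$ with respect to $\sigma$ works, since
by~\eqref{H2}
\[
\sigma(\R^d)\int(h-c)^2\dd\sigma=\frac12\iint(h'-h)^2\dd\sigma\dd\sigma'
\le\frac1{\underline{\mathrm b}}\int\Gamma_2(h)\,F\dd v\,.
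\]
For $\sfL_1$, inequality~\eqref{wP} is a \emph{weighted Poincar\'e inequality},
whose short proof is in Appendix~\ref{App:Poincare}.
\end{proof}

Because of the weight $\jv^{-\beta}$, large velocities need a separate control.
In~\cite[Section~3]{BDLS} it comes from the uniform bound
$\sup_{t\ge0}\|f(t)\|_k\lesssim\|\fin\|_k$. The proof of that bound uses a
Lyapunov inequality, a splitting of the generator, the decay of an auxiliary
semigroup between two weighted spaces, and Duhamel's formula. Our main point is
that \emph{the uniform bound is not needed}. To estimate $f$ at time $t$, the
part of $\fin$ supported in $\{\jv^\beta>t\}$ can be set aside, because its
squared norm is already at most $t^{-k/\beta}\,\|\fin\|_k^2$. For the remaining
part, the higher moment $\|\cdot\|_{k+\beta}^2$ is initially of size $O(t)$.
Letting this moment grow linearly up to time $t$ therefore costs only a
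constant factor, and linear growth can be read off from~\eqref{Identity}.

Uniform weighted bounds are also a step of the method in~\cite{BDL}, for fat
tailed equilibria, and in~\cite{BDZ23}. Global weighted bounds for confined
equations are the main result of the recent preprint~\cite{BDZ26}. For
approaches based on time averages, on the torus or with a confining potential,
see~\cite{Brigati,BSWW}. That slowly growing moments can be enough for an
algebraic rate is an idea of Toscani and Villani~\cite{TV}. Used alone, it would
replace $k/\beta$ by $k/\beta-1$ in our estimates. The truncation, which is the
usual decomposition in the real interpolation of weighted spaces~\cite{BL},
removes this loss.

The other tools are classical and are used in their most elementary form. The
entropy is a scalar Fourier version of the one of~\cite{DMS,BDMMS}, in the
spirit of Kawashima's compensating functions~\cite{Kawashima,Duan}. The
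observation that its error terms are controlled by $\|f-\rho\,F\|_{-\beta}$ is
due to~\cite{BDLS}. Instead of the inequalities of Nash and H\"older, we use
Schonbek's Fourier splitting~\cite{Schonbek} and a time dependent splitting of
the velocities, as for soft potentials~\cite{Caflisch,SG}. The weighted
Poincar\'e inequality is known (see~\cite{CGGR,KMN}). We obtain it by the
argument of~\cite{BBCG}, which needs none of the spectral theory
of~\cite[Appendix~A]{BDLS}.

Section~\ref{Sec:Entropy} contains the construction of the entropy and
Section~\ref{Sec:Weights} the linear bound on the weighted norms. They are
combined with the truncation in Section~\ref{Sec:Proof}. The two appendices
deal with~\eqref{wP} for $\sfL_1$ and with the standard facts on the Cauchy
problem which justify the computations.

\section{An entropy estimate in Fourier variables}\label{Sec:Entropy}

Let $\hat f=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}f\dd x$ and
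\[
\sfD[f]:=\|f-\rho\,F\|_{-\beta}^2+\int\omega^2\,|\hat\rho|^2\dd\xi\,,\qquad
\omega(\xi):=\frac{|\xi|}{1+|\xi|}\,.
\]
For $\xi\neq0$ we set $r=|\xi|$, $\mathsf e=\xi/r$ and
$j=\int(v\cdot\mathsf e)\,\hat f\dd v$. The \emph{entropy} is
\[
\sfH[f]:=\|f\|^2+\delta\int\frac r{(1+r)^2}\,
\im\big(j\,\overline{\hat\rho}\,\big)\dd\xi\,.
\]

\begin{proposition}\label{prop:entropy}
One can choose $\delta>0$ so that all regular solutions satisfy
\[
\tfrac12\,\|f\|^2\le\sfH[f]\le2\,\|f\|^2\qquad\text{and}\qquad
\sfD[f]\lesssim-\dt\sfH[f]\,.
\]
\end{proposition}

\begin{proof}
The constant $\Theta=\int(v\cdot\mathsf e)^2F\dd v$ does not depend on
$\mathsf e$. By the Cauchy-Schwarz inequality,
$|j|\,|\hat\rho|\le\sqrt\Theta\int|\hat f|^2\dd\mu$, and Plancherel's identity
gives the first claim for small $\delta$.

\step{Step 1: the equations for $\hat\rho$ and $j$.}
Let $g=\hat f-\hat\rho\,F$. We integrate
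$\partial_t\hat f+i\,r\,(v\cdot\mathsf e)\,\hat f=\sfL g$ against $1$ and
$v\cdot\mathsf e$, and find
\[
\partial_t\hat\rho=-\,i\,r\,j\,,\qquad
\partial_tj=-\,i\,\Theta\,r\,\hat\rho+S\,,\qquad
S=\int\big(\sfG(v\cdot\mathsf e)-i\,r\,(v\cdot\mathsf e)^2\big)\,g\dd v\,.
\]
Here $|\sfG_1(v\cdot\mathsf e)|\le|\nabla\phi|\le1$ and
$|\sfG_2(v\cdot\mathsf e)|\le K_1+K_0\,|v|$. Also,
$j=\int(v\cdot\mathsf e)\,g\dd v$ because $F$ is even. With
$X=\big(\int|g|^2\,\jv^{-\beta}\dd\mu\big)^{1/2}$, we have
$\int\jv^2\,|g|\dd v\le\big(\int\jv^{4+\beta}F\dd v\big)^{1/2}X$, so that
\[
|j|\lesssim X\,,\qquad|S|\lesssim(1+r)\,X\,.
\]

\step{Step 2: the cross term.}
The two equations give
\[
\partial_t\im\big(j\,\overline{\hat\rho}\,\big)
=-\,\Theta\,r\,|\hat\rho|^2+\im\big(S\,\overline{\hat\rho}\,\big)+r\,|j|^2\,.
\]
By Young's inequality,
\[
\frac r{(1+r)^2}\,\partial_t\im\big(j\,\overline{\hat\rho}\,\big)
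\le-\,\Theta\,\omega^2\,|\hat\rho|^2+C\,\omega\,|\hat\rho|\,X+C\,X^2
\le-\,\frac\Theta2\,\omega^2\,|\hat\rho|^2+C'X^2\,.
\]
We integrate in $\xi$, note that $\int X^2\dd\xi=\|f-\rho\,F\|_{-\beta}^2$, and
apply Lemma~\ref{lem:micro}. For some $c_0>0$ independent of $\delta$, this
yields
\[
-\dt\sfH[f]\ge(c_0-C'\delta)\,\|f-\rho\,F\|_{-\beta}^2
+\frac{\delta\,\Theta}2\int\omega^2\,|\hat\rho|^2\dd\xi\,,
\]
which is the second claim if $\delta<c_0/C'$.
\end{proof}

\section{A weighted \texorpdfstring{$\Ltwo$}{L2} estimate}\label{Sec:Weights}

The next statement is all that we need to know about weighted norms.

\begin{lemma}\label{lem:linear}
For any $m>0$, regular solutions satisfy
\[
\|f(t)\|_m^2\le\|\fin\|_m^2+C\,t\,\|\fin\|^2\qquad\forall\,t\ge0\,.
\]
\end{lemma}

\begin{proof}
The function $\sfG\jv^m$ is bounded from above. Indeed $\sfG_2\jv^m\le K_m$,
while
\[
\sfG_1\jv^m=m\,\jv^{m-2}\left(d+(m-2)\,|v|^2\,\jv^{-2}
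-\alpha\,|v|^2\,\jv^{\alpha-2}\right)
\]
is continuous, and negative for large $|v|$. By~\eqref{Identity}
and~\eqref{Contraction}, $\dt\|f\|_m^2\le C\,\|\fin\|^2$.
\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{th:main}}{1}}\label{Sec:Proof}

On a time scale $\tau$, the dissipation $\sfD$ controls everything except the
velocities with $\jv^\beta>\tau$ and the frequencies with $|\xi|^2<1/\tau$.

\begin{lemma}\label{lem:split}
Let $m>0$. For any $f\in\Lone\cap\Ltwo(\jv^m\dd x\dd\mu)$ and any $\tau>0$,
\[
\|f\|^2\lesssim\tau\,\sfD[f]+\tau^{-d/2}\,\|f\|_{\Lone}^2
+\tau^{-m/\beta}\,\|f\|_m^2\,.
\]
\end{lemma}

\begin{proof}
If $\tau\le1$, the last term alone is at least $\|f\|^2$. Let $\tau>1$. We use
$f^2\le\tau^{-m/\beta}\,\jv^mf^2$ where $\jv^\beta>\tau$, and
$f^2\le2\,\tau\,\jv^{-\beta}\,(f-\rho\,F)^2+2\,\rho^2F^2$ elsewhere, to get
\[
\|f\|^2\le\tau^{-m/\beta}\,\|f\|_m^2+2\,\tau\,\|f-\rho\,F\|_{-\beta}^2
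+2\int|\hat\rho|^2\dd\xi\,.
\]
In the last integral, we use $|\hat\rho|\le\|f\|_{\Lone}$ on the ball
$|\xi|<\tau^{-1/2}$, whose volume is $C\,\tau^{-d/2}$. Outside this ball,
$1/\omega=1+1/|\xi|\le2\,\sqrt\tau$, so that
$|\hat\rho|^2\le4\,\tau\,\omega^2\,|\hat\rho|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $m=k+\beta$ and $N=d/2+m/\beta$.

\step{Step 1: decay with a higher moment.}
Consider a regular solution and write $\sfH(t)=\sfH[f(t)]$. By
Proposition~\ref{prop:entropy}, Lemma~\ref{lem:split} and the conservation of
mass, there is a constant $A>0$ such that, for all $s$, $\tau>0$,
\[
\sfH(s)+A\,\tau\,\sfH'(s)\lesssim\tau^{-d/2}\,\|\fin\|_{\Lone}^2
+\tau^{-m/\beta}\,\|f(s)\|_m^2\,.
\]
We choose $\tau=s/(A\,N)$ and multiply by $N\,s^{N-1}$. For $0<s\le t$,
Lemma~\ref{lem:linear} gives
\[
\big(s^N\,\sfH(s)\big)'\lesssim s^{N-1-d/2}\,\|\fin\|_{\Lone}^2
+s^{N-1-m/\beta}\,\big(\|\fin\|_m^2+t\,\|\fin\|^2\big)\,.
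\]
Both exponents of $s$ on the right are larger than $-1$. An integration over
$(0,t)$ shows that
\begin{equation}\label{Crude}
\|f(t)\|^2\lesssim t^{-d/2}\,\|\fin\|_{\Lone}^2
+t^{-1-k/\beta}\,\big(\|\fin\|_{k+\beta}^2+t\,\|\fin\|^2\big)\,.
\end{equation}
By density, \eqref{Crude} holds for all
$\fin\in\Lone_+\cap\Ltwo(\jv^{k+\beta}\dd x\dd\mu)$, and
$\|f(t)\|\le\|\fin\|$ holds for all nonnegative
$\fin\in\Ltwo(\mathrm dx\dd\mu)$.

\step{Step 2: truncation of the initial datum.}
Now let $\fin$ be as in the theorem and fix $t>0$. By linearity $f=f_1+f_2$,
where $f_1$ and $f_2$ solve~\eqref{eq:main} with the nonnegative data
\[
\fin_1=\fin\,\mathbf 1_{\jv^\beta\le t}\,,\qquad
\fin_2=\fin\,\mathbf 1_{\jv^\beta>t}\,.
\]
The second part satisfies
$\|f_2(t)\|^2\le\|\fin_2\|^2\le t^{-k/\beta}\,\|\fin\|_k^2$. To the first part
we apply~\eqref{Crude}, with
\[
\|\fin_1\|_{\Lone}\le\|\fin\|_{\Lone}\,,\qquad
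\|\fin_1\|_{k+\beta}^2+t\,\|\fin_1\|^2\le2\,t\,\|\fin\|_k^2\,.
\]
The triangle inequality then proves~\eqref{TwoRates}.

By the definition of $\kappa$, the right-hand side of~\eqref{TwoRates} is at
most $\big((\kappa\,t)^{-d/2}+(\kappa\,t)^{-k/\beta}\big)\,\|\fin\|^2$. If
$\kappa\,t\ge1$, this is bounded by
$2^{1+\zeta}\,(1+\kappa\,t)^{-\zeta}\,\|\fin\|^2$. If $\kappa\,t\le1$, we have
$\|f(t)\|^2\le\|\fin\|^2\le2^\zeta\,(1+\kappa\,t)^{-\zeta}\,\|\fin\|^2$. This
proves~\eqref{Decay}.
\end{proof}

We close with two remarks on the assumptions. The upper bound in~\eqref{H2} has
been used only through~\eqref{Km}, so that the decay of $\mathrm b$ for large
$|v-v'|$ plays no role. The sign condition can be dropped by
applying~\eqref{TwoRates} to the positive and negative parts of $\fin$.

\appendix

\section{The weighted Poincar\'e inequality}\label{App:Poincare}

We prove~\eqref{wP} for $\sfL=\sfL_1$ and $\beta=2\,(1-\alpha)$. Let
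\[
\nu:=\tfrac14\,|\nabla\phi|^2-\tfrac12\,\Delta\phi\,.
\]
Since $|\nabla\phi|^2=\alpha^2\,|v|^2\,\jv^{2\alpha-4}$ and
$\Delta\phi=O(\jv^{\alpha-2})$, the continuous function $\jv^\beta\,\nu$ tends
to $\alpha^2/4$ at infinity. Hence there is a ball $B$ such that
$\jv^{-\beta}\le8\,\alpha^{-2}\,\nu+C\,\mathbf 1_B$ on $\R^d$. Let $c$ be the
mean of $h$ on $B$ for Lebesgue's measure, and $g=h-c$. Expanding the square
and integrating the cross term by parts, we get
\[
0\le\int\big|\nabla_vg-\tfrac12\,g\,\nabla\phi\big|^2F\dd v
=\int|\nabla_vh|^2F\dd v-\int\nu\,g^2F\dd v\,.
\]
It follows that
\[
\int g^2\,\jv^{-\beta}F\dd v\le\frac8{\alpha^2}\int|\nabla_vh|^2F\dd v
+C\int_Bg^2F\dd v\,.
\]
On $B$, the function $F$ lies between two positive constants. The classical
Poincar\'e-Wirtinger inequality
$\int_B(h-c)^2\dd v\le C_B\int_B|\nabla_vh|^2\dd v$ therefore bounds the last
term, and~\eqref{wP} is proved.

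\section{The Cauchy problem}\label{App:Cauchy}

For both operators, \eqref{eq:main} is a bounded perturbation of an explicitly
solvable equation.

If $\sfL=\sfL_1$, then $u=f/\sqrt F$ solves Kolmogorov's equation with a
potential, $\partial_tu+v\cdot\nabla_xu=\Delta_vu-\nu\,u$, where $\nu$ and all
its derivatives are bounded. This equation generates a positive, strongly
continuous semigroup on $\Ltwo(\mathrm dx\dd v)$ which preserves the Schwartz
class. For a regular solution, $u$ is thus a Schwartz function, and the
integrations by parts produce no boundary terms.

If $\sfL=\sfL_2$, the loss term is the multiplication by a function with values
in $[0,K_0]$, by~\eqref{H1}. The gain term
$\sfL^+f=F\int\mathrm b(v,v')\,f'\dd v'$ preserves the sign. By~\eqref{Km} and
the Cauchy-Schwarz inequality, $\|\sfL^+f\|_{\Lone}\le K_0\,\|f\|_{\Lone}$ and
$\|\sfL^+f\|_m^2\le K_0\,K_m\,\|f\|^2$. Perturbing free transport, we obtain a
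positive, strongly continuous semigroup on $\Lone$ and on each
$\Ltwo(\jv^m\dd x\dd\mu)$, $m\ge0$. In each of these spaces, a regular solution
is $C^1$ in time and stays in the domain of $v\cdot\nabla_x$, which is all that
the computations require.

In both cases, $\fin\mapsto f(t)$ is continuous on $\Ltwo(\mathrm dx\dd\mu)$.
As nonnegative $C_c^\infty$ functions are dense in
$\Lone_+\cap\Ltwo(\jv^m\dd x\dd\mu)$ and in the positive cone of
$\Ltwo(\mathrm dx\dd\mu)$, the density argument of Section~\ref{Sec:Proof} is
justified.

\end{document}
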